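\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sublinear algorithm for shifted convolution sums]{Sublinear algorithm for $\mathrm{GL}(2)\times\mathrm{GL}(2)$ shifted convolution sums: the additive divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

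\begin{abstract}
Let $d(n)$ be the divisor function. In this article, we give a deterministic algorithm which finds the exact value of
$$\sum_{n\le x}d(n)\,d(n+h),\qquad 1\le x,h\le X,$$
in $O(X^{2/3+\epsilon})$ bit operations. The same running time suffices for $X^{2/3}$ consecutive shifts $h$ together, and in this form the exponent is best possible. The algorithm also applies to $\sum_{n<N}d(n)d(N-n)$, to the coefficients of holomorphic modular forms, and to the number of matrices of bounded norm in $\SL(2,\Z)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic task in computational number theory is to find the exact value of a sum
$$\sum_{n\le x}a(n),$$
where $a(n)$ is an arithmetic function. For the familiar functions, a sieve produces all the terms in $O(x^{1+\epsilon})$ operations, and this is the trivial bound for the problem. An algorithm is called sublinear if it takes $O(x^{1-\delta})$ operations for some $\delta>0$. Such an algorithm has to find the sum without ever seeing most of its terms.

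For sums attached to an Euler product, much is known. Dirichlet's hyperbola method evaluates $\sum_{n\le x}d(n)$ in time $x^{1/2+\epsilon}$. The exponent $1/3$ was obtained in the Polymath project \cite{TCH} and by Sladkey \cite{Sla}, and Li \cite{Li} has recently reached $9/28$ with a randomised algorithm. Lagarias and Odlyzko \cite{LO} count the primes up to $x$ in time $x^{1/2+\epsilon}$.

The shifted convolution sums
\begin{equation}\label{sums}
\sum_{n\le x}d(n)\,d(n+h)\qquad\text{and}\qquad\sum_{n<N}d(n)\,d(N-n)
\end{equation}
have no Euler product behind them. Their asymptotic theory, the binary additive divisor problem, begins with Ingham \cite{Ing} and Estermann \cite{Est}. For fixed $h$, Deshouillers and Iwaniec \cite{DI} evaluated the first sum with an error $O(x^{2/3+\epsilon})$, and Motohashi \cite{Mot} gave explicit spectral formulas for both sums. A close relative is the hyperbolic circle problem, which concerns
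$$N(X)=\#\left\{\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}\in\SL(2,\Z):\ a_1^2+a_2^2+a_3^2+a_4^2\le X\right\}.$$
Here Selberg's estimate reads $N(X)=6X+O(X^{2/3})$, see \cite[Chapter 12]{Iwa}. All these error terms are expected to be of square root size; for the circle problem see Phillips and Rudnick \cite{PR}, who also studied it numerically.

On the computational side, one can sieve, in small space if one follows Helfgott \cite{Hel}, and one can treat many shifts together by a fast Fourier transform. Both procedures take at least linear time. The work of Couveignes, Edixhoven and their collaborators \cite{CE} gives a fast algorithm for a single coefficient of a holomorphic form of level one, once the index is factored. It therefore covers a complete convolution of two such forms, but it covers neither the sums \eqref{sums} nor a sum such as $\sum_{n\le x}\tau(n)\tau(n+1)$. We know of no sublinear algorithm in the literature for the sums \eqref{sums}, even when $h=1$, or for $N(X)$. The aim of this article is to provide one.

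\begin{theorem}\label{thm1}
Let $\epsilon>0$. There is a deterministic algorithm which, given integers $1\le x\le X$ and a set $\cH\subset[1,X]$ of $H$ consecutive integers, returns the exact values of
$$\sum_{n\le x}d(n)\,d(n+h)\qquad\text{and}\qquad\sum_{n\le x,\ n<h}d(n)\,d(h-n)$$
for all $h\in\cH$, using $O_\epsilon\big((X^{2/3}+H)X^{\epsilon}\big)$ bit operations in total.
\end{theorem}

In particular, the number of solutions of $a_1a_2+a_3a_4=N$ in positive integers can be found in time $N^{2/3+\epsilon}$.

In fact we prove more. Let $f(z)=\sum_{n\ge0}a_f(n)e(nz)$ be a holomorphic modular form of integral weight $k$, not necessarily cuspidal, for a subgroup of finite index in $\SL(2,\Z)$ which contains $z\mapsto z+1$. We call $f$ \emph{explicit} if $a_f(n)\in\Z$ for $n\ge1$ and if, for each $\delta\in\SL(2,\Z)$, the first $m$ Fourier coefficients of $f|_k\delta$ can be found to $m$ binary places in time polynomial in $m$. Ramanujan's function $\tau(n)$, the divisor sums $\sigma_{k-1}(n)$ for even $k\ge4$, and the number $r(n)$ of representations as a sum of two squares are coefficients of explicit forms.

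\begin{theorem}\label{thm2}
Let each of $\lambda(n)$ and $\mu(n)$, $n\ge1$, be either $d(n)$ or the $n$th coefficient of a fixed explicit modular form, and put $\mu(n)=0$ for $n\le0$. Then the conclusion of Theorem \ref{thm1} holds for the sums
$$S^{\pm}(h)=\sum_{1\le n\le x}\lambda(n)\,\mu(h\pm n),$$
with an implied constant depending on $\lambda$, $\mu$ and $\epsilon$.
\end{theorem}

\begin{corollary}\label{cor}
The exact value of $N(X)$ can be found deterministically in $O_\epsilon(X^{2/3+\epsilon})$ bit operations.
\end{corollary}

\begin{remark}
For $H\ge X^{2/3}$ the cost is $O(X^\epsilon)$ per sum. This is optimal apart from the factor $X^\epsilon$, since the answers have to be written down. We do not know whether the exponent $2/3$ can be lowered for a single sum.
\end{remark}

\begin{remark}
These are results on complexity, and they give no new bound for the error terms above. The algorithm needs no information about the spectrum of the Laplacian. Its storage is $O(X^{2/3+\epsilon})$, apart from the output.
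\end{remark}

\subsection{Main inputs in the proofs}
We use the circle method with $L=X^{2/3}$ arcs of equal length. In terms of Fourier coefficients, this detects the equation $n+m=h$ by a congruence modulo $L$ together with an archimedean condition $|n+m-h|\ll L$. Splitting an equation in this way is the conductor lowering device of Munshi \cite{Mun}; for a version with a single modulus see \cite{AHLS}.

Each arc is a piece of a horocycle, and by automorphy many of the pieces are almost copies of one another. The closest earlier work is that of Vishe \cite{Vis}, who grouped nearby pieces of a long horocycle in order to evaluate $L(f,1/2+it)$ in time $t^{7/8+\epsilon}$. In estimates for exponential sums, coincidences of this kind go back to Bombieri and Iwaniec \cite{BI}. Tables built by fast Fourier transforms and read by interpolation were used for the zeta function by Odlyzko and Sch\"onhage \cite{OS} and by Hiary \cite{Hia}.

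Our sums are bilinear in the automorphic form and have a sharp cut-off. The main point is that the table of the contributions of all possible arcs can nevertheless be built in time essentially equal to its size. This rests on two observations. First, up to affine changes of variable the arcs form a one parameter family, and affine changes act very simply on Fourier transforms. Second, for a given member of this family, all dilations can be treated together by convolutions whose lengths match the distance to the cut-off. A similar dyadic subdivision is used for partial Fourier transforms in \cite{YF}.

\subsection{Sketch of the proof of Theorem \ref{thm2}}
We ignore factors $X^\epsilon$ here; the details begin in Section \ref{setup}. Put $K=X^{1/3}$ and $L=K^2$. Up to harmless weights, $\lambda$ and $\mu$ are the Fourier coefficients $A_1$, $A_2$ of two automorphic functions on the closed horocycle of height $1/X$. The terms within distance $L$ of a cut-off are few, and we add them up directly. The rest splits into smooth sums
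$$\sum_{n+m=h}A_1(n)W_1(n)\,A_2(m)W_2(m),$$
in which the narrower weight has width $LZ$ for some $1\le Z\le K$.

We cut the horocycle into $L$ pieces of hyperbolic length $K$. The contribution of one piece costs $K$ operations, so at this stage the total is $LK=X$ and nothing has been saved.

We now move each piece by an element of the modular group. It is then described by an angle $\alpha$, a translation $b$ and a dilation $\sigma$, all bounded. Apart from an explicit phase, its contribution varies on the scale $1/K$ in $\alpha$ and in $\sigma$, and on the scale $1$ in $b$. A table with $K^2$ entries therefore serves all the pieces. Filling it one entry at a time would again cost $K^3=X$.

Fix $\alpha$. One fast Fourier transform of length $K$ gives the transforms $\phi_1$, $\phi_2$ of the two functions along the piece. The required entries are essentially
$$\int W_1(L\sigma\eta)\phi_1(\eta)\,W_2(h-L\sigma\eta)\phi_2\Big(\frac{h}{L\sigma}-\eta\Big)\dd\eta.$$
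When $\sigma$ runs through an interval of length $Z/K$, the weights hardly change, while $h/L\sigma$ moves by $O(Z)$. So one convolution of length $Z$ deals with that interval, and the $K/Z$ intervals cost $K$ operations together. As there are $K$ values of $\alpha$, the table costs $K^2=X^{2/3}$. The final sum over the pieces is a discrete Fourier transform of length $L$, which is why $L$ shifts cost no more than one.

\subsection{Notations}\label{notation}
We write $e(z)=e^{2\pi iz}$ and $\widehat W(t)=\int_\R W(\xi)e(-\xi t)\dd\xi$. We fix $0<\epsilon<1/10$ and suppose that $X$ is large. After increasing $X$ by a factor of at most $8$, we may assume that
$$X=K^3,\qquad L=K^2,\qquad X^{\epsilon}\le D<2X^{\epsilon},$$
where $K$ and $D$ are powers of $2$. Implied constants may depend on $\epsilon$, $\lambda$ and $\mu$. The letter $c$ denotes a constant which depends only on $\lambda$ and $\mu$, and which may change from line to line.

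A smooth function $\Phi$ on a box in $\R^m$ \emph{has scales} $(\ell_1,\dots,\ell_m)$ if
$$\partial_1^{i_1}\cdots\partial_m^{i_m}\Phi\ll_{i_1,\dots,i_m}X^{c}\,\ell_1^{-i_1}\cdots\ell_m^{-i_m}\qquad\text{for all }i_1,\dots,i_m\ge0.$$
It is important that $c$ does not depend on the $i_\nu$. The \emph{grid} attached to these scales is $\prod_\nu(\ell_\nu/D)\Z$.

Time means bit operations on a random access machine, and $\Ot(M)$ stands for $O(M(\log X)^{O(1)})$. An error is \emph{negligible} if it is $O_A(X^{-A})$, where $A$ can be prescribed in advance as large as we please. To \emph{compute} a number is to find it with negligible error. A function is \emph{computable} if each value at an argument of size $X^{O(1)}$ can be computed in time $\Ot(1)$.

All numbers are stored with $O_A(\log X)$ binary digits. Our algorithm has a bounded number of stages, and each stage evaluates computable functions or applies a linear or bilinear map with $X^{O(1)}$ coefficients of size $O(X^c)$. Hence negligible errors, including rounding errors, remain negligible from one stage to the next.

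\section{Preliminaries}

\subsection{Background on automorphic functions}
Let $G=\SL(2,\R)$, let $\|g\|^2$ be the sum of the squares of the entries of $g\in G$, and put
$$\bn(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\bk(\alpha)=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix}.$$
We shall often use the relation
\begin{equation}\label{comm}
\ba(y)\bn(t)=\bn(yt)\ba(y).
\end{equation}
Let $\Gamma$ be a fixed subgroup of finite index in $\SL(2,\Z)$ which contains $\bn(1)$. A smooth function $F:\Gamma\backslash G\to\mathbb C$ is called \emph{admissible} if it is computable and
\begin{equation}\label{growth}
(\mathcal DF)(g)\ll_{\mathcal D}\|g\|^{c}
\end{equation}
for every left invariant differential operator $\mathcal D$ on $G$, with $c$ independent of $\mathcal D$. If $F$ is admissible, then so is $\overline F$.

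Every automorphic form on $\Gamma\backslash G$ satisfies \eqref{growth}. This is the standard property of uniform moderate growth. It follows from Harish-Chandra's theorem that $F=F*\varphi$ for some $\varphi\in C_c^\infty(G)$; see \cite[\S5]{Bor}.

\subsection{The divisor function and holomorphic forms}

\begin{lemma}\label{lift}
Let $\lambda$ be as in Theorem \ref{thm2}. There are a group $\Gamma$ as above, an admissible function $F$, a number $\kappa\in\frac12\Z$ and a positive smooth function $\omega$ on $(0,\infty)$ such that
\begin{equation}\label{coef}
\int_0^1F(\bn(\theta)\ba(y))\,e(-n\theta)\dd\theta=\lambda(n)\,y^{\kappa}\,\omega(ny)\qquad(n\ge1,\ y>0).
\end{equation}
The function $1/\omega$ is computable on $[1/X,2]$, and
\begin{equation}\label{omega}
t^i(1/\omega)^{(i)}(t)\ll_i1\qquad(0<t\le2,\ i\ge0).
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda=a_f$, take $F(g)=(f|_kg)(i)$. Then $F(\bn(\theta)\ba(y))=y^{k/2}f(\theta+iy)$, so \eqref{coef} holds with $\kappa=k/2$ and $\omega(t)=e^{-2\pi t}$.

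If $\lambda=d$, take $F(g)=E(gi)$, where $E$ is the completed Eisenstein series of $\SL(2,\Z)$ at the centre of symmetry (see \cite[Chapter 3]{Iwa}):
$$E(\theta+iy)=\sqrt y\,\Big(\log\frac{y}{4\pi}+\gamma_0\Big)+4\sqrt y\sum_{n\ge1}d(n)K_0(2\pi ny)\cos(2\pi n\theta).$$
Here $\gamma_0$ is Euler's constant. Thus $\kappa=1/2$ and $\omega(t)=2K_0(2\pi t)$. The function $K_0$ is positive and decreasing, and $K_0(t)+I_0(t)\log t$ is entire. So on $(0,2]$ we have $\omega\gg1$ and $t^i\omega^{(i)}(t)\ll_i1$ for $i\ge1$. This gives \eqref{omega}, and the power series show that $1/\omega$ is computable.

In both cases $F$ is an automorphic form, so \eqref{growth} holds. To compute $F(g)$, we use Gauss reduction to write $g=\delta g'$ with $\delta\in\SL(2,\Z)$ and $\Im(g'i)\ge1/2$. It then suffices to sum $O(\log X)$ terms of the Fourier expansion of $E$, or of one of the finitely many forms $f|_k\delta$, at the point $g'i$.
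\end{proof}

On passing to an intersection, we may use the same group $\Gamma$ for $\lambda$ and $\mu$.

\subsection{Smooth cut-off functions}
Fix a smooth computable function $\rho:\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The usual construction from $e^{-1/t}$ provides one. Put
$$V_1(u)=\rho(u+2)-\rho(u+1),\qquad V_2(u)=\rho(4+u)\,\rho(4-u).$$
Then $V_1$ is supported in $[-1,1]$ and $\sum_{j\in\Z}V_1(u-j)=1$. The function $V_2$ is supported in $[-3,3]$ and equals $1$ on $[-2,2]$.

\subsection{Interpolation, quadrature and Fourier transforms}
We record three standard tools in the form in which we need them.

\begin{lemma}\label{interp}
Let $m$ be fixed and let $\Phi$ have scales $(\ell_1,\dots,\ell_m)$ on a box. Let $\mathbf t$ be a point of the box whose $\nu$th coordinate is at distance at least $\ell_\nu/20$ from the ends of its range, for each $\nu$. Up to a negligible error, $\Phi(\mathbf t)$ is a linear combination of the values of $\Phi$ at $O(1)$ grid points $\mathbf t'$ with $t'_\nu-t_\nu\ll\ell_\nu/D$. The coefficients are bounded and can be computed in time $\Ot(1)$.
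\end{lemma}

\begin{proof}
For $m=1$ we use Lagrange interpolation at the $R$ grid points nearest to $t$. The coefficients are $O_R(1)$, and the error is
$$\ll_R(\ell/D)^R\sup|\Phi^{(R)}|\ll_RX^cD^{-R}.$$
This is $O(X^{-A})$ if $R\ge(A+c)/\epsilon$. For general $m$ we apply this in one variable after another.
\end{proof}

\begin{lemma}\label{quad}
Let $\Phi$ have scale $\ell$ on $\R$ and be supported in an interval of length $O(X)$. Then, up to a negligible error,
$$\int_\R\Phi(t)\dd t=\frac{\ell}{D}\sum_{m\in\Z}\Phi\Big(\frac{m\ell}{D}\Big).$$
\end{lemma}

\begin{proof}
By Poisson summation, the two sides differ by $\sum_{m\ne0}\widehat\Phi(mD/\ell)$. Integrating by parts $R$ times gives $\widehat\Phi(mD/\ell)\ll_RX^c(|m|D)^{-R}$.
\end{proof}

\begin{lemma}[see \cite{CT}, \cite{SS}]\label{fft}
Let $M\le X^{O(1)}$, and consider sequences of at most $M$ complex numbers of size $O(X^c)$. The convolution of two such sequences can be computed in time $\Ot(M)$. If $M$ is a power of $2$, the same is true of the discrete Fourier transform modulo $M$.
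\end{lemma}

\section{Set up}\label{setup}

Let $LD\le Y\le X$. By a \emph{weight of width} $Y$ we mean a computable function on $\R$ which has scale $Y$ and is supported in a given subinterval of $[-2X,2X]$ of length at most $8Y$. We first express a sharp cut-off by such weights.

\begin{lemma}\label{partition}
Let $1\le x\le2X$ be an integer. On the integers we have
$$\mathbf 1_{[1,x]}=\mathcal E+\chi,$$
where $\mathcal E$ is bounded, computable and supported on the points of $[1,x]$ within $8LD$ of an end point, and $\chi$ is a sum of $O(\log X)$ weights. Each of these weights, of width $Y$ say, is supported in $[Y,x]$.
\end{lemma}

\begin{proof}
If $x\le8LD$, take $\chi=0$. Otherwise, for $Y\le x/4$ put
$$\chi_Y(t)=\rho\Big(\frac tY\Big)\rho\Big(\frac{x-t}Y\Big)=\rho\Big(\frac tY\Big)+\rho\Big(\frac{x-t}Y\Big)-1.$$
The two expressions agree because at least one of the factors equals $1$. Take $\chi=\chi_{LD}$. Let $Y_*$ be the largest number of the form $2^iLD$ not exceeding $x/4$, and let $\rho_0(t)=\rho(t)-\rho(t/2)$, which is supported in $[1,4]$. Then
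$$\chi(t)=\chi_{Y_*}(t)+\sum_{\substack{Y=2^iLD<Y_*\\ i\ge0}}\left(\rho_0\Big(\frac tY\Big)+\rho_0\Big(\frac{x-t}Y\Big)\right).$$
Since $x<8Y_*$, and $Y\le x/8$ in the sum, every term has the required properties.
\end{proof}

Let $F_1$ and $F_2$ be admissible. In the application they are the functions of Lemma \ref{lift} or their conjugates. For $i=1,2$ we write
\begin{equation}\label{fi}
f_i(\theta)=F_i\big(\bn(\theta)\ba(1/X)\big)=\sum_{n\in\Z}A_i(n)e(n\theta).
\end{equation}
By \eqref{growth} we have $f_i(\theta)\ll X^c$. The theorems will be deduced in Section \ref{final} from the following statement.

\begin{proposition}\label{main}
Let $\cH\subset[-2X,2X]$ be a set of at most $L$ consecutive integers.
\begin{enumerate}
\item[(a)] The numbers $A_1(h)$, $h\in\cH$, can be computed in total time $\Ot(LD^5)$.
\item[(b)] Let $W_1$, $W_2$ be weights of widths $Y_1$, $Y_2$. The sums
$$C(h)=\sum_{n+m=h}A_1(n)W_1(n)\,A_2(m)W_2(m),\qquad h\in\cH,$$
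can be computed in total time $\Ot(LD^5)$.
\end{enumerate}
\end{proposition}

Until the end of Section \ref{tables} we fix $\cH$, $W_1$ and $W_2$, and we put
\begin{equation}\label{Z}
\zeta_0=\frac{\min\cH}{L},\qquad Z=\frac{\min(Y_1,Y_2)}{L}.
\end{equation}
Thus $|\zeta_0|\le2K$ and $D\le Z\le K$.

\section{An application of the circle method}

For $0\le j<L$ let $g_j=\bn(j/L)\ba(1/L)$. By \eqref{comm} and the relation $X=LK$,
\begin{equation}\label{arc}
f_i\Big(\frac{j+u}{L}\Big)=F_i\big(g_j\,\bn(u)\ba(1/K)\big).
\end{equation}
We define the Fourier transforms along the $j$th arc by
$$\Phi_i(j,\xi)=\int_\R V_i(u)\,F_i\big(g_j\,\bn(u)\ba(1/K)\big)\,e(-\xi u)\dd u,$$
and their weighted convolution by
$$I(j,\zeta)=\int_\R W_1(L\xi)\Phi_1(j,\xi)\;W_2\big(L(\zeta-\xi)\big)\Phi_2(j,\zeta-\xi)\dd\xi.$$

\begin{lemma}\label{circle}
The functions $\Phi_i(j,\cdot)$ and $I(j,\cdot)$ have scale $1$. For $h\in\cH$ we have
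\begin{equation}\label{Aform}
A_1(h)=\frac1L\sum_{j=0}^{L-1}e\Big(-\frac{hj}L\Big)\,\Phi_1\Big(j,\frac hL\Big),
\end{equation}
and, up to a negligible error,
\begin{equation}\label{Cform}
C(h)=\frac1L\sum_{j=0}^{L-1}e\Big(-\frac{hj}L\Big)\,I\Big(j,\frac hL\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows on differentiating under the integral signs, since $|u|\le3$ and $Y_2\ge L$, and since $|\xi|\le2K$ in the integral defining $I$.

For a continuous function $P$ of period $1$, the identity $\sum_jV_1(u-j)=1$ gives
\begin{equation}\label{unfold}
\int_0^1P(\theta)\dd\theta=\sum_{j=0}^{L-1}\int_\R V_1(L\theta-j)P(\theta)\dd\theta.
\end{equation}
Taking $P(\theta)=f_1(\theta)e(-h\theta)$ and substituting $\theta=(j+u)/L$, we get \eqref{Aform}.

Next, put $W(t)=W_1(t)W_2(h-t)$. This function has scale $LZ$ and is supported in an interval of length at most $8LZ$. Hence $\widehat W(t)\ll_RX^cLZ(LZ|t|)^{-R}$, and
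\begin{equation}\label{tail}
\int_{|t|\ge1/L}|\widehat W(t)|\dd t\ll_RX^cZ^{1-R}\le X^cD^{1-R}
\end{equation}
is negligible. We have $f_2(\theta')e(-h\theta')=\sum_nA_2(h-n)e(-n\theta')$, so by Fourier inversion
$$\int_\R f_2(\theta')e(-h\theta')\widehat W(\theta-\theta')\dd\theta'=\sum_nA_2(h-n)W(n)e(-n\theta).$$
We multiply by $f_1(\theta)$, integrate over $[0,1]$ and use \eqref{unfold}. This gives
$$C(h)=\sum_{j=0}^{L-1}\int_\R\int_\R V_1(L\theta-j)f_1(\theta)\,f_2(\theta')e(-h\theta')\,\widehat W(\theta-\theta')\dd\theta'\dd\theta.$$
If $V_1(L\theta-j)\ne0$ and $V_2(L\theta'-j)\ne1$, then $|\theta-\theta'|\ge1/L$. By \eqref{tail}, we may therefore insert the factor $V_2(L\theta'-j)$ with negligible error. Finally we substitute $\theta=(j+u)/L$, $\theta'=(j+u')/L$ and
$$\widehat W\Big(\frac{u-u'}L\Big)=L\int_\R W(L\xi)\,e(-\xi u)\,e(\xi u')\dd\xi.$$
The $j$th term becomes
$$\frac1L\,e\Big(-\frac{hj}L\Big)\int_\R W(L\xi)\,\Phi_1(j,\xi)\,\Phi_2\Big(j,\frac hL-\xi\Big)\dd\xi,$$
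and the integral here is $I(j,h/L)$.
\end{proof}

\section{An application of automorphy}

\subsection{Reduction of the arcs}
Fix representatives $\delta$ for $\Gamma\backslash\SL(2,\Z)$. Let $\mathcal C$ be the set of matrices $\delta\,\ba(2^\nu)$, where $\nu\ge0$ is an integer and $2^\nu\le2L$. This set has $O(\log X)$ elements, each of norm $O(L^{1/2})$.

\begin{lemma}\label{reduce}
For each $0\le j<L$ we can write
\begin{equation}\label{decomp}
g_j=\gamma\,\fc\,\bk(\alpha)\,\bn(b)\,\ba(\sigma),
\end{equation}
with $\gamma\in\Gamma$, $\fc\in\mathcal C$, $|\alpha|\le7/2$, $|b|\le2$ and $1/3\le\sigma\le3$. In time $\Ot(1)$ we can find $\fc$ and compute $\alpha$, $b$, $\sigma$.
\end{lemma}

\begin{proof}
The point $g_ji=(j+i)/L$ has rational coordinates. Gauss reduction finds $\gamma'\in\SL(2,\Z)$ such that $\gamma'^{-1}g_ji$ lies in the standard fundamental domain. Its imaginary part $y$ satisfies $\sqrt3/2\le y\le L$, because the modular group never raises a point of height $1/L$ above height $L$. By following the steps of the reduction in the finite set $\Gamma\backslash\SL(2,\Z)$, we obtain the representative $\delta$ with $\gamma'=\gamma\delta$ and $\gamma\in\Gamma$.

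Choose $\nu$ with $2^{\nu-1}\le y<2^\nu$, and put $\fc=\delta\,\ba(2^\nu)$ and $g'=\fc^{-1}\gamma^{-1}g_j$. Then $g'i=t+iy'$ with $|t|\le1/2$ and $1/2\le y'<1$. Hence
$$\|g'\|^2=\frac{1+t^2+y'^2}{y'}\le3.$$
Write $g'=\bk(\alpha)\bn(b)\ba(\sigma)$ by the Iwasawa decomposition, which is computed by orthonormalising the columns of $g'$. Then $\sigma+(1+b^2)/\sigma=\|g'\|^2\le3$. This gives the bounds for $b$ and $\sigma$, and $\alpha$ only matters modulo $2\pi$.
\end{proof}

\subsection{The transforms after reduction}
Let $\bp=(\alpha,b,\sigma)$ range over the slightly larger box
$$\mathcal B=[-4,4]\times[-3,3]\times[1/4,4].$$
For $\fc\in\mathcal C$ and $i=1,2$ we put
\begin{align}
\psi_i(\fc,\bp;v)&=V_i\Big(\frac{v-b}{\sigma}\Big)\,F_i\big(\fc\,\bk(\alpha)\,\bn(v)\,\ba(\sigma/K)\big),\label{psi}\\
\phi_i(\fc,\bp;\eta)&=\int_\R\psi_i(\fc,\bp;v)\,e(-\eta v)\dd v.\label{phi}
\end{align}
Note that $\psi_i$ vanishes for $|v|>15$. For $1/4\le s\le4$ and $\beta\in\R$, we also put
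\begin{equation}\label{J}
J(\fc,\bp;s,\beta)=\int_\R W_1(Ls\eta)\,\phi_1(\fc,\bp;\eta)\;W_2\big(Ls(\beta-\eta)\big)\,\phi_2(\fc,\bp;\beta-\eta)\dd\eta.
\end{equation}

\begin{lemma}\label{transform}
Let $\fc$ and $\bp=(\alpha,b,\sigma)$ be attached to $j$ by \eqref{decomp}. Then
\begin{align}
\Phi_i(j,\xi)&=\frac1\sigma\,e\Big(\frac{b\xi}\sigma\Big)\,\phi_i\Big(\fc,\bp;\frac\xi\sigma\Big),\label{Phiphi}\\
I(j,\zeta)&=\frac1\sigma\,e\Big(\frac{b\zeta}\sigma\Big)\,J\Big(\fc,\bp;\sigma,\frac\zeta\sigma\Big).\label{IJ}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{comm} and the invariance of $F_i$ under $\Gamma$,
$$F_i\big(g_j\bn(u)\ba(1/K)\big)=F_i\big(\fc\,\bk(\alpha)\,\bn(b+\sigma u)\,\ba(\sigma/K)\big).$$
The substitution $v=b+\sigma u$ gives \eqref{Phiphi}. We insert \eqref{Phiphi} in the definition of $I$. The two phases combine to $e(b\zeta/\sigma)$, and the substitution $\xi=\sigma\eta$ gives \eqref{IJ}.
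\end{proof}

The dilation $\sigma$ enters $J$ in \eqref{IJ} in three places: in $\bp$, in $s$ and in $\beta$. We keep these variables independent, because $J$ varies at a different rate in each of them.

\section{Estimates for the integral transforms}

\begin{lemma}\label{scalephi}
Uniformly for $\fc\in\mathcal C$, the following hold on $\mathcal B\times\R$.
\begin{enumerate}
\item[(a)] The function $\psi_i$ has scales $(1/K,1,1,1/K)$ in $(\alpha,b,\sigma,v)$.
\item[(b)] The function $\phi_i$ has scales $(1/K,1,1,1)$ in $(\alpha,b,\sigma,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All derivatives of the factor $V_i((v-b)/\sigma)$ are bounded. So for (a) it suffices to consider the other factor in \eqref{psi}, with $|v|\le15$. Put
$$q=\bn(v)\ba(\sigma/K),\qquad g=\fc\,\bk(\alpha)\,q,\qquad T=\frac1K\,q^{-1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}q.$$
Since $\|q\|=\|q^{-1}\|\ll K^{1/2}$, the matrix $T$ is bounded, and $\|g\|\ll X^{1/2}$. For small $t_1,t_2,t_3$, the relation \eqref{comm} gives
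$$\fc\,\bk\Big(\alpha+\frac{t_1}K\Big)\,\bn\Big(v+\frac{t_2}K\Big)\,\ba\Big(\frac{\sigma+t_3}K\Big)=g\,\exp(t_1T)\,\bn\Big(\frac{t_2}\sigma\Big)\,\ba\Big(1+\frac{t_3}\sigma\Big).$$
Apply $F_i$ and take any fixed derivative in $(t_1,t_2,t_3)$ at the origin. The result is a linear combination, with bounded coefficients, of the values $(\mathcal DF_i)(g)$ for a fixed finite set of left invariant operators $\mathcal D$. By \eqref{growth} it is $O(X^c)$. This proves (a).

Part (b) follows on differentiating \eqref{phi} under the integral sign, as a derivative in $\eta$ only introduces the bounded factor $-2\pi iv$.
\end{proof}

\begin{lemma}\label{scaleJ}
Uniformly for $\fc\in\mathcal C$, the function $J$ has scales $(1/K,1,1,Z/K,1)$ in $(\alpha,b,\sigma,s,\beta)$ on $\mathcal B\times[1/4,4]\times\R$. The integrand in \eqref{J} has scale $1$ in $\eta$, and it vanishes unless
\begin{equation}\label{range}
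|\eta|\le8K,\qquad|\beta-\eta|\le8K.
\end{equation}
\end{lemma}

\begin{proof}
The weights are supported in $[-2X,2X]$ and $s\ge1/4$, which gives \eqref{range}. Consider $W_i(Ls\eta)$ as a function of $s$ and $\eta$, with $|\eta|\le8K$. Its $l$th derivative in $\eta$ is $(Ls)^lW_i^{(l)}(Ls\eta)$, and $L/Y_i\le1$. A further derivative in $s$ either lowers the power of $s$, at the cost of a bounded factor, or falls on $W_i^{(l)}$, at the cost of a factor
$$\ll\frac{L|\eta|}{Y_i}\ll\frac KZ.$$
Since $K/Z\ge1$, the function $W_i(Ls\eta)$ has scales $(Z/K,1)$ in $(s,\eta)$. Both assertions now follow from Lemma \ref{scalephi}(b) and Leibniz's rule.
\end{proof}

\section{Construction of the tables}\label{tables}

Let $\mathcal P$ be the set of pairs $(\fc,\bp)$ with $\fc\in\mathcal C$ and
$$\bp\in\mathcal B\cap\Big(\frac1{KD}\Z\times\frac1D\Z\times\frac1D\Z\Big).$$
Then
\begin{equation}\label{sizeP}
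\#\mathcal P\ll KD^3\log X.
\end{equation}

\subsection{The table of Fourier transforms}

\begin{lemma}\label{table1}
The values $\phi_i(\fc,\bp;\eta)$ for $i=1,2$, $(\fc,\bp)\in\mathcal P$ and $\eta\in D^{-1}\Z$ with $|\eta|\le8K$ can be computed in total time $\Ot(K^2D^5)$.
\end{lemma}

\begin{proof}
Fix $i$ and $(\fc,\bp)$. For $|\eta|\le8K$, the integrand in \eqref{phi} has scale $1/K$ in $v$, by Lemma \ref{scalephi}(a). So Lemma \ref{quad} gives, up to a negligible error,
$$\phi_i\Big(\fc,\bp;\frac lD\Big)=\frac1{KD}\sum_{|m|\le15KD}\psi_i\Big(\fc,\bp;\frac m{KD}\Big)\,e\Big(-\frac{lm}{KD^2}\Big),\qquad|l|\le8KD.$$
The samples of $\psi_i$ cost $\Ot(KD)$, since $F_i$ is computable. One discrete Fourier transform modulo $KD^2$ then gives the right hand side for all $l$, in time $\Ot(KD^2)$. We conclude by \eqref{sizeP}.
\end{proof}

\subsection{The table of convolutions}
A complete table of $J$ would be too large when $Z$ is small. However, \eqref{IJ} only calls for points $(s,\beta)$ near the curve $\beta=\zeta_0/s$.

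\begin{lemma}\label{table2}
The values $J(\fc,\bp;s,\beta)$ for $(\fc,\bp)\in\mathcal P$ and
\begin{equation}\label{band}
s\in\frac{Z}{KD}\Z\cap\Big[\frac14,4\Big],\qquad\beta\in\frac1D\Z,\qquad\Big|\beta-\frac{\zeta_0}s\Big|\le Z,
\end{equation}
can be computed in total time $\Ot(K^2D^5)$.
\end{lemma}

\begin{proof}
We first build the table of Lemma \ref{table1}. Fix $(\fc,\bp)$ and $s$, and put
$$u_i(\eta)=W_i(Ls\eta)\,\phi_i(\fc,\bp;\eta),\qquad\eta\in D^{-1}\Z.$$
These sequences vanish for $|\eta|>8K$, so each term is obtained from that table in time $\Ot(1)$. By Lemmas \ref{scaleJ} and \ref{quad}, for $\beta\in D^{-1}\Z$ we have, up to a negligible error,
\begin{equation}\label{conv}
J(\fc,\bp;s,\beta)=\frac1D\sum_{\substack{\eta_1,\eta_2\in D^{-1}\Z\\ \eta_1+\eta_2=\beta}}u_1(\eta_1)\,u_2(\eta_2).
\end{equation}
Suppose that $Y_1\le Y_2$; the other case is symmetric. Then $u_1$ is supported in a known interval of length at most $8Y_1/Ls\le32Z$. By \eqref{band}, $\beta$ lies in an interval of length $2Z$. So only the $\eta_2$ in a known interval of length at most $34Z$ take part in \eqref{conv}. All the required values of $\beta$ are thus covered by one convolution of two sequences of length $O(ZD)$, at the cost $\Ot(ZD)$.

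There are $O(KD/Z)$ values of $s$. Hence each pair $(\fc,\bp)$ costs $\Ot(KD^2)$, whatever the size of $Z$. We conclude again by \eqref{sizeP}.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Let $\mathcal Z$ be the set of $\zeta\in D^{-1}\Z$ with $|\zeta-\zeta_0|\le2$. It has $O(D)$ elements. We begin with part (b), and build the table of Lemma \ref{table2}.

Let $0\le j<L$ and $\zeta\in\mathcal Z$. We claim that $I(j,\zeta)$ can now be computed in time $\Ot(1)$. Find $\fc$ and $\bp=(\alpha,b,\sigma)$ by Lemma \ref{reduce}. In view of \eqref{IJ}, we need $J(\fc,\bp;\sigma,\zeta/\sigma)$. By Lemmas \ref{scaleJ} and \ref{interp}, this is obtained from $O(1)$ values $J(\fc,\bp';s,\beta)$ at grid points, where $(\fc,\bp')\in\mathcal P$ and
$$s-\sigma\ll\frac Z{KD},\qquad\beta-\frac\zeta\sigma\ll\frac1D.$$
Since $|\zeta_0|\le2K$ and $Z\ge D$, these points satisfy
$$\Big|\beta-\frac{\zeta_0}s\Big|\le\Big|\beta-\frac\zeta\sigma\Big|+\frac{|\zeta-\zeta_0|}{\sigma}+|\zeta_0|\,\Big|\frac1\sigma-\frac1s\Big|\ll1+\frac ZD\ll\frac ZD.$$
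For large $X$ this is at most $Z$. So \eqref{band} holds and the values are in the table, which proves the claim. All pairs $(j,\zeta)$ together cost $\Ot(LD)$.

Now put
$$Q(h,\zeta)=\frac1L\sum_{j=0}^{L-1}e\Big(-\frac{hj}L\Big)I(j,\zeta).$$
For each $\zeta\in\mathcal Z$, one discrete Fourier transform modulo $L$ computes $Q(h,\zeta)$ for every $h$. This costs $\Ot(LD)$ in all. By Lemma \ref{circle}, the function $Q(h,\cdot)$ has scale $1$, and $C(h)=Q(h,h/L)$ up to a negligible error. For $h\in\cH$ we have $\zeta_0\le h/L\le\zeta_0+1$. Hence Lemma \ref{interp} gives $C(h)$ in time $\Ot(1)$ from the values $Q(h,\zeta)$ with $\zeta\in\mathcal Z$. As $K^2=L$, the total time is $\Ot(LD^5)$, and (b) is proved.

For part (a) we only build the table of Lemma \ref{table1}. For $\zeta\in\mathcal Z$ and $\sigma\ge1/3$ we have $|\zeta/\sigma|\le6K+6$, so the grid points near $\zeta/\sigma$ lie in $[-8K,8K]$. By \eqref{Phiphi}, Lemma \ref{scalephi}(b) and Lemma \ref{interp}, each value $\Phi_1(j,\zeta)$ can be computed from the table in time $\Ot(1)$. We finish as in the previous paragraph, with $\Phi_1$ in place of $I$ and \eqref{Aform} in place of \eqref{Cform}. \qed

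\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{final}

Theorem \ref{thm1} is the case $\lambda=\mu=d$ of Theorem \ref{thm2}. We split $\cH$ into $\lceil H/L\rceil$ blocks of at most $L$ consecutive integers. It suffices to treat each block in time $\Ot(LD^6)$. Indeed, the total is then $O((X^{2/3}+H)X^{7\epsilon})$, and $\epsilon$ is arbitrary. So let $H\le L$.

By Lemma \ref{partition}, write $\mathbf 1_{[1,x]}=\mathcal E_1+\chi_1$ and $\mathbf 1_{[1,2X]}=\mathcal E_2+\chi_2$. Since $h\pm n\le2X$ for $1\le n\le x$, we have
\begin{equation}\label{split}
S^\pm(h)=\sum_{\substack{n,m\ge1\\ m\mp n=h}}\lambda(n)\mu(m)\Big(\mathcal E_1(n)+\chi_1(n)\mathcal E_2(m)+\chi_1(n)\chi_2(m)\Big).
\end{equation}
Let $F$, $\kappa$, $\omega$ be attached to $\lambda$ by Lemma \ref{lift}, and let $A(n)$ be the Fourier coefficients of $F$ as in \eqref{fi}. By \eqref{coef},
\begin{equation}\label{recover}
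\lambda(n)=\frac{X^\kappa}{\omega(n/X)}\,A(n),\qquad1\le n\le2X.
\end{equation}
The same holds for $\mu$, with its own data.

\subsection{The terms near the end points}
Consider the first two terms in the bracket in \eqref{split}. In each of them, one variable is confined to two intervals of length $O(LD)$. As $h$ runs through $\cH$, the other variable is then also confined to two such intervals. Both variables lie in $[1,2X]$. By \eqref{recover}, all the values of $\lambda$ and $\mu$ which occur are computed by $O(D)$ applications of Proposition \ref{main}(a), in time $\Ot(LD^6)$. The contribution of these terms, for all $h\in\cH$, is then given by $O(1)$ convolutions of length $O(LD)$.

\subsection{The smooth terms}
The third term splits into $O(\log^2X)$ sums
\begin{equation}\label{smooth}
\sum_{m\mp n=h}\lambda(n)w_1(n)\,\mu(m)w_2(m),
\end{equation}
where $w_i$ is a weight of width $Y_i$ supported in $[Y_i,2X]$. By \eqref{recover} we have $\lambda(n)w_1(n)=A(n)W_1(n)$, where
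$$W_1(t)=\frac{X^\kappa\,w_1(t)}{\omega(t/X)}$$
on the support of $w_1$, and $W_1=0$ elsewhere. On that support $t\ge Y_1$, so \eqref{omega} shows that $W_1$ is again a weight of width $Y_1$. We treat $\mu(m)w_2(m)$ in the same way, and take $F_2$ to be the function attached to $\mu$.

For the condition $m+n=h$, the sum \eqref{smooth} is now the sum $C(h)$ of Proposition \ref{main}(b), with $F_1=F$. For the condition $m-n=h$, we take $F_1=\overline F$ and the weight $W_1(-t)$ instead. This is valid because the Fourier coefficient of $\overline F$ at $-n$ is $\overline{A(n)}=A(n)$ for $n\ge1$. So the smooth terms cost $\Ot(LD^5)$.

We have computed $S^\pm(h)$ for all $h\in\cH$, with negligible error, in time $\Ot(LD^6)$. These numbers are integers, so rounding gives their exact values. This proves both theorems. \qed

\subsection{Proof of Corollary \ref{cor}}
To an integer matrix with rows $(a_1,a_2)$ and $(a_3,a_4)$ we attach the vectors
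$$\mathbf u=(a_1+a_4,\ a_2-a_3),\qquad\mathbf v=(a_1-a_4,\ a_2+a_3).$$
This is a bijection onto the pairs in $\Z^2$ with $\mathbf u\equiv\mathbf v\pmod2$. The matrix has determinant $1$ and squared norm $m+2$ exactly when $|\mathbf u|^2=m+4$ and $|\mathbf v|^2=m$.

If $4\mid m$, the congruence holds for all $r(m)r(m+4)$ pairs with these lengths. If $m$ is odd, it holds for half of them, as one sees by interchanging the coordinates of $\mathbf v$. If $m\equiv2\pmod4$, there are no pairs, since one of $m$ and $m+4$ is $6$ modulo $8$. Using $r(4m)=r(m)$, and separating the four matrices with $m=0$, we obtain for $X\ge2$
$$N(X)=4+\frac12\sum_{1\le m\le X-2}r(m)r(m+4)+\frac12\sum_{1\le m\le(X-2)/4}r(m)r(m+1).$$
The function $r(n)$ gives the coefficients of $\big(\sum_{l\in\Z}e(l^2z)\big)^2$. This is a form of weight $1$ for $\Gamma_1(4)$, and it is explicit by Jacobi's transformation formulas. Theorem \ref{thm2} applies to both sums, and the corollary follows. \qed

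\begin{thebibliography}{99}

\bibitem{AHLS} K. Aggarwal, R. Holowinsky, Y. Lin and Q. Sun, \emph{The Burgess bound via a trivial delta method}, Ramanujan J. \textbf{53} (2020), 49--74.

\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 449--472.

\bibitem{Bor} A. Borel, \emph{Automorphic forms on $\SL_2(\R)$}, Cambridge Tracts in Mathematics 130, Cambridge University Press, 1997.

\bibitem{CT} J. W. Cooley and J. W. Tukey, \emph{An algorithm for the machine calculation of complex Fourier series}, Math. Comp. \textbf{19} (1965), 297--301.

\bibitem{CE} J.-M. Couveignes and B. Edixhoven (eds.), \emph{Computational aspects of modular forms and Galois representations}, Annals of Mathematics Studies 176, Princeton University Press, 2011.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{An additive divisor problem}, J. London Math. Soc. (2) \textbf{26} (1982), 1--14.

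\bibitem{Est} T. Estermann, \emph{\"Uber die Darstellungen einer Zahl als Differenz von zwei Produkten}, J. Reine Angew. Math. \textbf{164} (1931), 173--182.

\bibitem{Hel} H. A. Helfgott, \emph{An improved sieve of Eratosthenes}, Math. Comp. \textbf{89} (2020), 333--350.

\bibitem{Hia} G. A. Hiary, \emph{Fast methods to compute the Riemann zeta function}, Ann. of Math. (2) \textbf{174} (2011), 891--946.

\bibitem{Ing} A. E. Ingham, \emph{Some asymptotic formulae in the theory of numbers}, J. London Math. Soc. \textbf{2} (1927), 202--208.

\bibitem{Iwa} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Graduate Studies in Mathematics 53, American Mathematical Society, 2002.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Computing $\pi(x)$: an analytic method}, J. Algorithms \textbf{8} (1987), 173--191.

\bibitem{Li} D. Li, \emph{Computing the divisor summatory function in $N^{9/28+o(1)}$}, arXiv:2609.29949.

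\bibitem{Mot} Y. Motohashi, \emph{The binary additive divisor problem}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 529--572.

\bibitem{Mun} R. Munshi, \emph{The circle method and bounds for $L$-functions III: $t$-aspect subconvexity for $GL(3)$ $L$-functions}, J. Amer. Math. Soc. \textbf{28} (2015), 913--938.

\bibitem{OS} A. M. Odlyzko and A. Sch\"onhage, \emph{Fast algorithms for multiple evaluations of the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{309} (1988), 797--809.

\bibitem{PR} R. Phillips and Z. Rudnick, \emph{The circle problem in the hyperbolic plane}, J. Funct. Anal. \textbf{121} (1994), 78--116.

\bibitem{SS} A. Sch\"onhage and V. Strassen, \emph{Schnelle Multiplikation gro\ss er Zahlen}, Computing \textbf{7} (1971), 281--292.

\bibitem{Sla} R. Sladkey, \emph{A successive approximation algorithm for computing the divisor summatory function}, arXiv:1206.3369.

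\bibitem{TCH} T. Tao, E. Croot III and H. Helfgott, \emph{Deterministic methods to find primes}, Math. Comp. \textbf{81} (2012), 1233--1246.

\bibitem{Vis} P. Vishe, \emph{Rapid computation of $L$-functions for modular forms}, Int. Math. Res. Not. IMRN (2013), no. 7, 1624--1656.

\bibitem{YF} L. Ying and S. Fomel, \emph{Fast computation of partial Fourier transforms}, Multiscale Model. Simul. \textbf{8} (2009), 110--124.

\end{thebibliography}

\end{document}
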